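\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{On universal flows and compactifications of definable groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Fact}[Proposition]{Fact}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\tp}{tp}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the results of Gismatullin, Penazzi and Pillay on the universal compactification, ambit and minimal flow of a definable group. The new step concerns uniqueness of the universal minimal flow. We obtain it by applying Zorn's lemma to the points of a minimal flow, preordered by its endomorphisms. No semigroup, idempotent, product of flows or inverse limit is needed, and the argument applies equally to topological groups. For completeness we also prove the characterization of definable extreme amenability.
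\end{abstract}

\section{Introduction and preliminaries}

A topological group has a universal group compactification, a universal ambit and a universal minimal flow. The first two are unique for formal reasons, since they come with distinguished points. A minimal flow has no distinguished point, and uniqueness of the third is a theorem of Ellis \cite{Ellis60,Ellis69}.

For a group $G$ definable in a structure $M$, Gismatullin, Penazzi and Pillay \cite{GPP}, building on work of Newelski \cite{Newelski}, introduced definable versions of these objects and proved the following.
\begin{enumerate}
\item[(A)] The universal definable compactification of $G$ is $G^*/(G^*)^{00}_M$.
\end{enumerate}
Moreover, if every type in $S_G(M)$ is definable, then:
\begin{enumerate}
\item[(B)] The universal definable $G$-ambit is $S_G(M)$.
\item[(C)] Up to isomorphism there is exactly one universal minimal definable $G$-flow, namely any minimal subflow of $S_G(M)$.
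\item[(D)] $G$ is definably extremely amenable if and only if $YY^{-1}=G$ for all definable left generic $Y\subseteq G$.
\end{enumerate}
These are Propositions 3.4, 3.8, 3.12 and 3.17 of \cite{GPP}. We prove all four under the same hypotheses.

The difficulty lies in (C), where one must show that an endomorphism of a minimal subflow $I$ of the universal ambit is injective. We know of three earlier approaches. That of Ellis makes the ambit into a semigroup, identifies its subflows with closed left ideals, finds an idempotent in $I$ by the Ellis--Numakura lemma, and represents endomorphisms as right translations. This is the proof in \cite[Section 3]{Uspenskij} and in \cite{GPP}, and the recent notes \cite{Melleray} also go through minimal left ideals. Auslander \cite{Auslander} uses maximal almost periodic sets to find, in a large power of a minimal flow, a minimal subflow whose endomorphisms are injective. The short proof of Gutman and Li \cite{GL} constructs, by transfinite recursion, an inverse system of flows of length greater than $|I^2|$, and reaches a contradiction by counting.

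Our replacement is Lemma \ref{lem:main}. It constructs no new flow and no operation. A nested family of closed subsets of $I$ gives a point which is maximal with respect to endomorphisms, and each endomorphism is inverted at that point. Remark \ref{rem:credit} records what the argument owes to the earlier ones. Statements (A) and (B) reduce, as in \cite{GPP}, to an extension lemma, and we replace the computations with intersections of closures made there by density arguments. For (D) we keep the argument of Pestov \cite{Pestov}, as adapted in \cite{GPP}.

\medskip

We now fix terminology. Compact spaces are Hausdorff. A \emph{$G$-flow} is a nonempty compact space on which the group $G$ acts by homeomorphisms, and a \emph{$G$-map} is a continuous equivariant map. A \emph{subflow} is a nonempty closed invariant subset. A flow is \emph{minimal} if it has no proper subflow, or equivalently if all its orbits are dense. By compactness and Zorn's lemma every flow has a minimal subflow. An \emph{ambit} is a flow together with a point whose orbit is dense. We use two observations repeatedly.
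\begin{enumerate}
\item[(P1)] Two $G$-maps which agree at a point with dense orbit are equal, since they agree on that orbit.
\item[(P2)] A $G$-map into a minimal flow is onto, since its image is a subflow.
\end{enumerate}

Let $M$ be an $L$-structure and $M^*$ a $\kappa$-saturated, strongly $\kappa$-homogeneous elementary extension, where $\kappa>2^{|M|+|L|}$. \emph{Bounded} means of size less than $\kappa$, and \emph{definable} allows parameters from $M$. For $Y$ definable in $M$, we write $Y^*$ for its interpretation in $M^*$ and $S_Y(M)$ for the Stone space of the algebra of definable subsets of $Y$. A definable $Z\subseteq Y$ determines a clopen set $[Z]$. We identify $y\in Y$ with $\tp(y/M)$, so that $[Z]\cap Y=Z$ and $Y$ is dense in $S_Y(M)$. The map $a\mapsto\tp(a/M)$ sends $Y^*$ onto $S_Y(M)$, and a subset of $Y^*$ is \emph{type-definable over $M$} if it is the preimage of a closed set. A type $p(x)$ over $M$ is \emph{definable} if $\{b\in M:\varphi(x,b)\in p\}$ is definable for each formula $\varphi(x,y)$.

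The following standard fact, also assumed in \cite{GPP}, is needed to state (A) and is used nowhere else. See \cite[Section 2]{Pillay} and \cite{Gismatullin}.

\begin{Fact}\label{fact:G00}
Let $G$ be a group definable in $M$. Among the subgroups of $G^*$ which have bounded index and are type-definable over $M$ there is a smallest one, $(G^*)^{00}_M$, and it is normal. Call a subset of $G^*/(G^*)^{00}_M$ closed if its preimage in $G^*$ is type-definable over $M$. With this \emph{logic topology} the quotient is a compact topological group.
\end{Fact}

\section{The topological case}

In this section $G$ is any group, and no model theory is involved.

\begin{Lemma}\label{lem:main}
Let $(S,e)$ be a $G$-ambit and $I\subseteq S$ a minimal subflow. Suppose that for each $x\in I$ there is a $G$-map $r_x\colon S\to I$ with $r_x(e)=x$. Then every $G$-map $f\colon I\to I$ is bijective.
\end{Lemma}

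\begin{proof}
Preorder $I$ by putting $x\leq y$ if some $G$-map $h\colon I\to I$ sends $y$ to $x$. The closed set
\[
F_x=\{p\in I: r_x(p)=x\}
\]
consists of upper bounds of $x$, and is nonempty by (P2) applied to $r_x|I$. If $h(y)=x$, then $h\circ r_y=r_x$ by (P1), so $F_y\subseteq F_x$. Thus, as $x$ runs over a chain, the sets $F_x$ are nested. By compactness they have a common point, and it is an upper bound of the chain. By Zorn's lemma there is $x\in I$ such that $x\leq y$ implies $y\leq x$.

By (P2) choose $y\in I$ with $f(y)=x$. Then $x\leq y$, so $y=h(x)$ for some $G$-map $h\colon I\to I$. The map $f\circ h$ fixes $x$, so it is the identity by (P1). As $h$ is onto by (P2), $h$ is bijective and $f=h^{-1}$.
\end{proof}

Let $\mathcal K$ be a class of $G$-flows closed under taking subflows. An ambit $(S,e)$ with $S\in\mathcal K$ is \emph{universal} if for all $X\in\mathcal K$ and $x\in X$ there is a $G$-map $S\to X$ sending $e$ to $x$. A minimal flow in $\mathcal K$ is \emph{universal} if it admits a $G$-map to each minimal flow in $\mathcal K$.

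\begin{Proposition}\label{prop:abstract}
Suppose $\mathcal K$ has a universal ambit $(S,e)$, and let $I$ be any minimal subflow of $S$. Then $I$ admits a $G$-map to every member of $\mathcal K$, and every universal minimal flow in $\mathcal K$ is isomorphic to $I$.
\end{Proposition}

\begin{proof}
For the first assertion, restrict the $G$-maps out of $S$. If $J$ is a universal minimal flow, take $G$-maps $u\colon I\to J$ and $v\colon J\to I$. Since $I\in\mathcal K$, Lemma \ref{lem:main} applies and shows that $v\circ u$ is injective. So $u$ is injective. It is onto by (P2), and hence a homeomorphism.
\end{proof}

For the class of jointly continuous flows of a topological group, with $S$ the greatest ambit, this is the theorem of Ellis.

\begin{Remark}\label{rem:credit}
(i) In semigroup notation $r_x(p)$ is $p*x$, and $F_x$ is a stabilizer of the kind which occurs in the usual proof of the Ellis--Numakura lemma \cite[Theorem 3.1]{Uspenskij}. Controlling endomorphisms through a maximal object is the idea of Auslander's proof, and the idea that a noninjective endomorphism would let one ascend indefinitely underlies \cite{GL}. The last sentence of the proof of Lemma \ref{lem:main} is the closing step in \cite{Uspenskij}. What we have not found in the literature is the use of the sets $F_x$ to bound chains in the preorder on points, which removes the need for the machinery of all three proofs.

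(ii) Idempotents are a consequence of the lemma. If $p\in F_x$, then $r_x\circ r_p=r_x$ by (P1). Since $r_x|I$ is injective, $r_p(p)=p$, that is, $p*p=p$.
\end{Remark}

\section{The definable case}

From now on $G$ is a group definable in $M$. The definitions in this section are those of \cite{GPP}.

\begin{Definition}
Let $Y$ be definable in $M$ and $C$ compact. A map $f\colon Y\to C$ is \emph{definable} if, whenever $C_1,C_2\subseteq C$ are closed and disjoint, some definable $Z\subseteq Y$ contains $f^{-1}(C_1)$ and misses $f^{-1}(C_2)$.
\end{Definition}

The next lemma is a form of \cite[Lemma 3.2]{GPP}, and an instance of Taimanov's extension theorem \cite[Theorem 3.2.1]{Engelking}. We prove it directly by closing up the graph.

\begin{Lemma}\label{lem:ext}
A map $f\colon Y\to C$ is definable if and only if it has a continuous extension $\bar f\colon S_Y(M)\to C$.
\end{Lemma}

\begin{proof}
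If $\bar f$ exists, the disjoint closed sets $\bar f^{-1}(C_1)$ and $\bar f^{-1}(C_2)$ are separated by a clopen set $[Z]$, and $Z$ is as required.

Conversely, let $f$ be definable and let $\Gamma$ be the closure of its graph in $S_Y(M)\times C$. The projection $\Gamma\to S_Y(M)$ is onto, as its image is compact and contains $Y$. Suppose $(p,c_1),(p,c_2)\in\Gamma$ with $c_1\neq c_2$. Take disjoint closed neighbourhoods $C_1,C_2$ of $c_1,c_2$, and $Z$ as in the definition. Both $[Z]\times C_2$ and $[Y\setminus Z]\times C_1$ miss the graph of $f$. But either the first is a neighbourhood of $(p,c_2)$ or the second is a neighbourhood of $(p,c_1)$, a contradiction. So the projection is a homeomorphism, and $\Gamma$ is the graph of a continuous extension of $f$.
\end{proof}

We treat compactifications first. A \emph{definable compactification} of $G$ is a definable homomorphism, with dense image, from $G$ to a compact group.

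\begin{Proposition}\label{prop:A}
Let $\pi\colon G^*\to K=G^*/(G^*)^{00}_M$ be the quotient map. Then $\pi|G$ is the universal definable compactification of $G$. That is, it is a definable compactification, and every definable compactification $f\colon G\to C$ equals $\theta\circ\pi|G$ for a unique continuous homomorphism $\theta\colon K\to C$, necessarily surjective.
\end{Proposition}

\begin{proof}
Points of $K$ are closed, so $\pi(a)$ depends only on $\tp(a/M)$. The induced surjection $S_G(M)\to K$ is continuous by the definition of the logic topology. Hence $\pi|G$ has dense image, and it is definable by Lemma \ref{lem:ext}.

Given $f$, put $f^*(a)=\bar f(\tp(a/M))$ for $a\in G^*$. The two maps
\[
\tp(a,b/M)\mapsto f^*(ab),\qquad \tp(a,b/M)\mapsto f^*(a)f^*(b)
\]
from $S_{G\times G}(M)$ to $C$ are continuous and agree on the dense set $G\times G$. So $f^*$ is a homomorphism. Its kernel is type-definable over $M$ and has index at most $|S_G(M)|<\kappa$, so it contains $(G^*)^{00}_M$. Thus $f^*=\theta\circ\pi$ for a homomorphism $\theta$. It is continuous, because preimages of closed sets under $f^*$ are type-definable over $M$. Uniqueness and surjectivity of $\theta$ follow from the density of $\pi(G)$ and of $f(G)$.
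\end{proof}

Two universal definable compactifications map to each other over $G$, and by density these maps are mutually inverse. This completes (A). We turn to flows.

\begin{Definition}
A $G$-flow $X$ is \emph{definable} if the map $g\mapsto gx$ from $G$ to $X$ is definable for every $x\in X$.
\end{Definition}

Subflows of definable flows are clearly definable. Left translation makes $S_G(M)$ a $G$-flow, in which the orbit of $1$ is the dense set $G$. For the remaining three propositions we make the following assumption.

\medskip
\noindent
ASSUMPTION. Every type in $S_G(M)$ is definable.
\medskip

If $p\in S_G(M)$ and $U$ is the clopen set given by a formula $\varphi(x)$ over $M$, the assumption gives that
\begin{equation}\label{eq:return}
\{g\in G: gp\in U\}=\{g\in G:\varphi(g\cdot x)\in p\}\quad\text{is definable.}
\end{equation}

\begin{Proposition}\label{prop:B}
$(S_G(M),1)$ is the universal definable $G$-ambit. That is, $S_G(M)$ is a definable flow, and for each definable flow $X$ and $x\in X$ there is a unique $G$-map $r_x\colon S_G(M)\to X$ with $r_x(1)=x$. This map is onto if $Gx$ is dense.
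\end{Proposition}

\begin{proof}
Disjoint closed subsets of $S_G(M)$ are separated by a clopen set, so the flow is definable by \eqref{eq:return}. Let $r_x$ be the continuous extension of $g\mapsto gx$ given by Lemma \ref{lem:ext}. For $g\in G$, the continuous maps $p\mapsto r_x(gp)$ and $p\mapsto g\,r_x(p)$ agree on $G$, hence everywhere. So $r_x$ is a $G$-map. It is unique by (P1), and its image is closed and contains $Gx$.
\end{proof}

By (P1), any two universal definable ambits are isomorphic. This completes (B), and (C) follows at once.

\begin{Proposition}\label{prop:C}
Every minimal subflow of $S_G(M)$ is a universal minimal definable $G$-flow, and any two universal minimal definable $G$-flows are isomorphic.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:B}, Proposition \ref{prop:abstract} applies to the class of definable $G$-flows, with $(S,e)=(S_G(M),1)$.
\end{proof}

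The last topic is amenability. The group $G$ is \emph{definably amenable} if each definable flow carries an invariant Borel probability measure, and \emph{definably extremely amenable} if each has a fixed point. Pushing forward along the maps $r_x$ shows that either property need only be checked on $S_G(M)$. A set $Y\subseteq G$ is \emph{left generic} if $G$ is a finite union of left translates of $Y$.

\begin{Proposition}\label{prop:D}
Let $I$ be a minimal subflow of $S_G(M)$. An element $g\in G$ fixes $I$ pointwise if and only if $g\in YY^{-1}$ for every definable left generic $Y\subseteq G$. In particular, $G$ is definably extremely amenable if and only if $YY^{-1}=G$ for all such $Y$.
\end{Proposition}

\begin{proof}
Note that $g\in YY^{-1}$ means $Y\cap gY\neq\emptyset$. Suppose $g$ fixes $I$ pointwise and $Y$ is definable and left generic. The translates of $[Y]$ cover $S_G(M)$, so $[Y]$ contains some $p\in I$. Then $p=gp\in[Y\cap gY]$, so $Y\cap gY\neq\emptyset$.

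Suppose instead that $gp\neq p$ for some $p\in I$. Take a clopen $U\ni p$ with $U\cap gU=\emptyset$. By \eqref{eq:return}, $Y=\{h\in G: hp\in U\}$ is definable. For $k\in G$ we have $kY=\{h\in G:hp\in kU\}$, so $Y\cap gY=\emptyset$. By minimality and compactness finitely many translates of $U$ cover $I$, and the corresponding translates of $Y$ cover $G$. So $Y$ is left generic.

Finally, $I$ is a definable flow which maps to every definable flow. So $G$ is definably extremely amenable exactly when $I$ has a fixed point, which by minimality means that $G$ fixes $I$ pointwise.
\end{proof}

\begin{Remark}
(i) The description of the kernel of the action in Proposition \ref{prop:D} is stated in \cite[Remark 3.18]{GPP}.

(ii) Without the assumption, $S_G(M)$ need not be a definable flow, but Krupi\'nski \cite{Krupinski} showed that a quotient of it is a universal definable ambit. Proposition \ref{prop:abstract} therefore gives existence and uniqueness of the universal minimal definable $G$-flow over any structure $M$.
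\end{Remark}

\end{document}
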